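\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular inner functions in $\ell^p_A$]{Singular Inner Functions with
$p$-Summable Coefficients for Every $p>1$}
\author{Claude}
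\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonconstant singular inner functions whose Taylor coefficients
belong to $\ell^p$ for every $p>1$. This range is optimal; for the atomic inner
function the range is $p>4/3$. Functions of this kind approximate every singular
inner function in the norm of $H^2$, and their measures can be made as diffuse
as singularity allows.
\end{abstract}

\maketitle

\section{Introduction}

We identify the boundary of the unit disc $\D$ with $\T=\R/\Z$, and with
$[0,1)$, through $x\mapsto e^{2\pi ix}$. A bounded analytic function on $\D$ is
\emph{inner} when its boundary values have modulus one almost everywhere. Every
finite positive measure $\mu$ on $\T$ gives a zero-free function
\begin{equation}
\label{eqn:Smu}
S_\mu(z):=\exp\left\{-\int_\T\frac{e^{2\pi ix}+z}{e^{2\pi ix}-z}\,d\mu(x)\right\},
\qquad z\in\D,
\end{equation}
which is inner exactly when $\mu$ is singular. In that case $S_\mu$ is called a
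\emph{singular} inner function. Up to unimodular constants, these are all the
inner functions without zeros. We refer to \cite{Garnett} for these facts and
for the Hardy space $H^2$.

This article is about how small the Taylor coefficients $\hat S_\mu(n)$ of such
a function can be. We measure them in the spaces
\[
\ell^p_A:=\Big\{f\text{ analytic on }\D\ :\
\|f\|_p^p:=\sum_{n\ge0}|\hat f(n)|^p<\infty\Big\}.
\]
All inner functions lie in $\ell^2_A=H^2$. An inner function in $\ell^1_A$ is
continuous on $\overline\D$, so it is a finite Blaschke product. The interesting
range is therefore $1<p<2$.

Newman and Shapiro \cite{NS} found infinite Blaschke products with coefficients
$O(1/n)$, and these belong to $\ell^p_A$ for all $p>1$. The basic singular
example behaves differently. For a point mass of size $L$ at $x=0$, Fej\'er's
asymptotic formula for Laguerre polynomials gives
\begin{equation}
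\label{eqn:atomic}
\hat S_{L\delta_0}(n)=\frac{(2L)^{1/4}}{\sqrt\pi\,n^{3/4}}
\cos\Big(2\sqrt{2Ln}+\frac\pi4\Big)+O(n^{-5/4}),\qquad n\to\infty.
\end{equation}
Thus $S_{L\delta_0}\in\ell^p_A$ if and only if $p>4/3$. No other measure gives
a better rate of decay: every nonconstant singular inner function satisfies
\[
\sum_{n\ge1}|\hat S_\mu(n)|^2(1-r^{2n})\ge c_\mu\sqrt{1-r},\qquad 0<r<1,
\]
with $c_\mu>0$, and this excludes $\hat S_\mu(n)=o(n^{-3/4})$; see
\cite{NS,Ahern}. One is left with the following question.

\begin{question}
\label{q:main}
Does $\ell^p_A$ contain a nonconstant singular inner function for some
$p\le4/3$?
\end{question}

It belongs to the study of multiplication and division in $\ell^p_A$ carried out
by Vinogradov \cite{Vin78,Vin80} and Verbitskii \cite{Ver80}. We recall it as
having been raised by Verbitskii in the problem book \cite{Problems}, although
we have not been able to check the wording there. The general theory of
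$\ell^p_A$ is presented in \cite{CMR}. More recently, Abakumov, Chalendar and
Poltoratski \cite{ACP} used functions in $\bigcap_{p>1}\ell^p_A$ to produce
non-exact zero sets, and Bahajji-El Idrissi, El Azhar and Omari \cite{BEO}
showed that the powers of an inner function other than a monomial are never
bounded in $\ell^p_A$ for $p<2$. We know of no earlier singular example for any
$p\le4/3$.

Our main result answers Question \ref{q:main} in the whole range of exponents,
with a single function.

\begin{theo}
\label{theo:main}
There is a nonconstant singular inner function in $\bigcap_{p>1}\ell^p_A$.
Moreover, given $p>1$ and $\gamma>0$, there is a constant $C$ such that, for
every $L\ge1$, one of these functions satisfies
\[
S_\mu(0)=e^{-L},\qquad \|S_\mu\|_p\le CL^\gamma .
\]
\end{theo}

In particular, the decreasing rearrangement of $(|\hat S_\mu(n)|)_n$ can be
$O(n^{-1+\eps})$ for all $\eps>0$, although the sequence itself is never
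$o(n^{-3/4})$.

Theorem \ref{theo:main} is proved in Section \ref{sec:proof}, along the
following lines. As in Kahane's construction \cite{Kahane}, the measure $\mu$ is
the limit of a nonnegative dyadic martingale that is absorbed at zero. Each step
of the martingale oscillates much faster than the previous ones, so that it
behaves like a function of a new variable. Section \ref{sec:step} makes this
precise. The difficulty is that a step of size $R$ produces a curved phase of
size $R$, whose exponential has coefficient norm at least of order
$R^{1/p-1/2}$. This loss is the source of the exponent $4/3$.

In Section \ref{sec:phases} we reduce the loss to $R^\eps$. Locally and modulo
$2\pi$, the phase is essentially a sum of boundedly many terms, each depending
on a small fraction of the binary digits of $x$. We multiply each term by an
analytic function of a new variable $y$, which has mean one and is very small
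outside one arc. Different terms get \emph{disjoint} arcs. For each $y$ only one
term survives, and its exponential has small norm because it involves few
digits. The correction changes the martingale by at most $R^\eps$, so positivity
is preserved.

The construction has room for further requirements. In Sections
\ref{sec:approx} and \ref{sec:moduli} we obtain two complements.

\begin{theo}
\label{theo:dense}
Let $f$ be analytic and zero-free on $\D$, with $|f|\le1$ and $f(0)>0$. Then $f$
is a locally uniform limit of nonconstant singular inner functions in
$\bigcap_{p>1}\ell^p_A$. If $f$ is inner, the convergence also holds in $H^2$.
\end{theo}

\begin{theo}
\label{theo:modulus}
Let $h\colon(0,1]\to(0,\infty)$ satisfy $h(t)/t\to\infty$ as $t\to0$. There is a
nonzero positive measure $\mu$, supported on a closed set of Lebesgue measure
zero, such that $S_\mu\in\bigcap_{p>1}\ell^p_A$ and $\mu(I)\le h(|I|)$ for all
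sufficiently short arcs $I$.
\end{theo}

Our estimates do not decide whether the Newman--Shapiro rate itself can be
reached after rearrangement.

\begin{question}
Is there a nonconstant singular inner function for which the decreasing
rearrangement of $(|\hat S_\mu(n)|)_n$ is $O(1/n)$?
\end{question}

\section{Step Functions and Outer Functions}
\label{sec:step}

From now on $1<p\le2$ and $p':=p/(p-1)$. For a function $g$ on $\T$ or $\T^2$,
the symbol $\|g\|_p$ always denotes the $\ell^p$ norm of its Fourier
coefficients. It is nonincreasing in $p$, and $\|g\|_2$ is the $L^2$ norm. We
write $(g\otimes h)(x,y):=g(x)h(y)$. Then
\[
\|g\otimes h\|_p=\|g\|_p\|h\|_p,\qquad \|g(N\cdot)\|_p=\|g\|_p
\quad(N=1,2,\dots).
\]
Put $p^*:=2p/(p+1)\in(1,p)$. The inequalities of Young and H\"older give
\begin{equation}
\label{eqn:young}
\|gh\|_p\le\|g\|_{p^*}\|h\|_{p^*}
\end{equation}
and
\begin{equation}
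\label{eqn:holder}
\|g\|_p\le\|g\|_{p^*}^{2-p}\,\|g\|_2^{p-1}.
\end{equation}
Let $\A$ be the space of functions on $\T$ with $\|g\|_p<\infty$ for all $p>1$.

\begin{lemma}
\label{lemma:log}
Let $Z\subset\T$ be finite and nonempty, and let $T\ge1$. Suppose that $g$ is
$C^1$ on $\T\setminus Z$, with $|g|\le1$ and $|g'(x)|\le T/\dist(x,Z)$. Then
$g\in\A$ and
\[
\|g\|_p\le C_p\,T\,(\#Z)\,|\{g\ne0\}|^{\kappa},\qquad \kappa:=\frac{p-1}{2}.
\]
\end{lemma}

\begin{proof}
Let $n\neq0$. The set where $\dist(x,Z)\le1/|n|$ has measure at most
$2(\#Z)/|n|$, and its complement consists of at most $\#Z$ arcs. Integrating by
parts on those arcs, we get
\[
|\hat g(n)|\lesssim T\,(\#Z)\,\frac{\log(2|n|)}{|n|}.
\]
Hence $\|g\|_{p^*}\le C_pT(\#Z)$, and \eqref{eqn:holder} finishes the proof.
\end{proof}

The conjugate function of $w$ is
\[
\Hi w(x):=\mathrm{p.v.}\int_\T w(t)\cot\pi(x-t)\,dt .
\]
If $w$ is bounded on $\T$ and constant on an arc $I$, then $\Hi w$ is smooth in
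the interior of $I$, and there
\begin{equation}
\label{eqn:derivative}
|(\Hi w)^{(j)}(x)|\le C_j\frac{\sup|w|}{\dist(x,\partial I)^j},\qquad j\ge1.
\end{equation}
To see this, subtract the constant and differentiate under the integral sign.

By a \emph{step function} we mean a real function on $\T$ that is constant on
each dyadic interval $[j2^{-n},(j+1)2^{-n})$ of some generation $n$. Step
functions on $\T^2$ are defined in the same way, with dyadic squares. For a step
function $u$ on $\T$ we put
\[
\Phi_u:=e^{-i\Hi u},\qquad O_u:=e^{-u}\Phi_u .
\]
If $u\ge0$, then $O_u$ is the boundary function of the outer function
\eqref{eqn:Smu} with $d\mu=u\,dx$, and we identify the two. By
\eqref{eqn:derivative} and Lemma \ref{lemma:log}, $\one_I\Phi_u\in\A$ for every
dyadic interval $I$.

For a step function $U$ on $\T^2$ we put
\[
\overline U(x):=\int_\T U(x,y)\,dy,\qquad
\Phi_U(x,y):=\exp\big\{-i\Hi\overline U(x)-i\Hi_yU(x,y)\big\},
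\]
where $\Hi_y$ acts in the second variable. We return to one variable by setting
\[
U_N(x):=U(x,Nx).
\]
Here and below $N$ is a power of two, so large that $U$ is constant on dyadic
squares of side $1/N$. Then $U_N$ is a step function, its values are values of
$U$, and
\begin{equation}
\label{eqn:mean}
\int_IU_N=\int_I\overline U\qquad\text{for all dyadic $I$ with }|I|\ge1/N.
\end{equation}
Separation of frequencies by a large dilation is a standard device in
constructions with $\ell^p$ coefficients; see for instance \cite{LO}. We need a
version that takes conjugation into account.

\begin{lemma}
\label{lemma:transfer}
Let $U$ be a step function on $\T^2$, let $F\colon\R\to\C$ be any function, and
let $a\in\A$. Then
\[
\lim_{N\to\infty}\|F(U_N)\Phi_{U_N}-a\|_p=\|F(U)\Phi_U-a\otimes1\|_p .
\]
\end{lemma}

\begin{proof}
First let $G$ be a finite sum of functions $g\otimes h$ with $g,h\in\A$. We
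claim that
\begin{equation}
\label{eqn:separation}
\lim_{N\to\infty}\|G(x,Nx)\|_p=\|G\|_p .
\end{equation}
If all the factors are trigonometric polynomials, the two norms are equal for
large $N$. In general, replace each factor by a long partial sum of its Fourier
series. By \eqref{eqn:young} and dilation invariance, this changes both norms by
an arbitrarily small amount, uniformly in $N$. The claim follows.

Write $U=\sum_I\one_I\otimes w_I$, where $I$ runs over the dyadic intervals of
one generation. The function
\[
G:=F(U)\Phi_U=\sum_I(\one_I\Phi_{\overline U})\otimes(F(w_I)\Phi_{w_I})
\]
is of the kind just considered. Put $v_{I,N}(x):=w_I(Nx)-\int_\T w_I$. Then
$U_N=\overline U+\sum_I\one_Iv_{I,N}$ and $\Hi v_{I,N}(x)=(\Hi w_I)(Nx)$.
Therefore
\[
F(U_N)\Phi_{U_N}=e^{-ie_N}\,G(x,Nx),\qquad
e_N:=\sum_I\big(\Hi(\one_Iv_{I,N})-\one_I\Hi v_{I,N}\big).
\]
The norms $\|G(x,Nx)\|_{p^*}$ are bounded. By \eqref{eqn:young}, and by
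\eqref{eqn:separation} applied to $G-a\otimes1$, it is enough to prove that
$\|e^{-ie_N}-1\|_r\to0$ for all $1<r\le2$.

On $I$ we have $e_N=\Hi(U_N-\overline U-v_{I,N})$. The function in parentheses
vanishes on $I$ and is bounded uniformly in $N$. Thus \eqref{eqn:derivative} and
Lemma \ref{lemma:log} give $\sup_N\|e^{-ie_N}\|_r<\infty$ for all $r>1$. In view
of \eqref{eqn:holder}, it only remains to check that $e_N\to0$ in $L^2$.

The commutator $\Hi(bv_{I,N})-b\Hi v_{I,N}$ has $L^2$ norm at most
$C\|b\|_{L^4}$, with $C$ independent of $N$. It vanishes if $b$ is a
trigonometric polynomial of degree less than $N$, since the spectrum of
$v_{I,N}$ lies in $N\Z\setminus\{0\}$. Approximating $\one_I$ in $L^4$ by
trigonometric polynomials, we conclude that $e_N\to0$ in $L^2$.
\end{proof}

\section{Correction of Phases}
\label{sec:phases}

Fix $p\in(1,2]$. Let $\M$ be the Banach algebra of those bounded functions $h$,
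on $\T$ or on $\T^2$, for which
\[
\|h\|_\M:=\sup\{\|hg\|_p:\|g\|_p\le1\}<\infty .
\]
This norm dominates the $L^\infty$ norm, and $\|e^{ih}\|_\M\le e^{\|h\|_\M}$. We
use Stechkin's inequality \cite{EG}, which states that every function of bounded
variation on $\T$ satisfies
\begin{equation}
\label{eqn:stechkin}
\|h\|_\M\le C_p\big(\sup|h|+\operatorname{Var}h\big).
\end{equation}
We also have
\begin{equation}
\label{eqn:mult}
\|h(N\cdot)\|_\M=\|h\|_\M,\qquad
\|h_1\otimes h_2\|_\M\le\|h_1\|_\M\|h_2\|_\M .
\end{equation}
The first relation follows by splitting $\Z$ into residue classes modulo $N$,
and the second by multiplying in one variable at a time.

We begin with the function that will suppress a phase outside a given arc. It
comes from the classical device of taking high powers of an analytic function
that is larger at the origin than on the rest of the circle.

\begin{lemma}
\label{lemma:beta}
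Let $m\ge2$ be a power of two. There is a constant $D=D(m)$ with the following
property. For every $0<\eta\le1/2$ there is a step function $\beta$ of mean
zero, vanishing outside $[0,1/m)$, such that $|\beta|\le\eta^{-D}$ and
\[
|1+\Hi\beta|+|(\Hi\beta)'|\le\eta\qquad\text{on }\T\setminus[0,1/m).
\]
Moreover, $\beta$ is constant on the dyadic intervals of some length $\sigma$
with $\eta^D\le\sigma\le1/m$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $m$. Let $I':=[1/(4m),3/(4m))$. Fix a
nonzero smooth function $g\ge0$, supported in the interior of $I'$, and so small
that $G:=g+i\Hi g$ satisfies $|G|\le1$. The function $G$ is smooth on $\T$ and
extends analytically to $\D$, with value $c:=\int_\T g>0$ at the origin. For
$n\ge1$ put
\[
\Psi:=\Big(\frac{1+G^2}{1+c^2}\Big)^n .
\]
Then $\Psi$ has mean one and $|\Psi|\le2^n$. Outside $I'$ we have
$1+G^2=1-(\Hi g)^2\in[0,1]$. Hence $\Psi$ is real there, and
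\[
|\Psi|+|\Psi'|\lesssim n(1+c^2)^{-n}\qquad\text{on }\T\setminus I'.
\]
The function $\beta_0:=-\operatorname{Im}\Psi$ has mean zero, vanishes outside
$I'$, and satisfies $1+\Hi\beta_0=\operatorname{Re}\Psi$.

Let $\beta$ be obtained by averaging $\beta_0$ over the dyadic intervals of
length $\sigma\le1/(4m)$. It also vanishes outside $I'$, and $|\beta|\le2^n$.
For $y\notin[0,1/m)$, the kernel $\cot\pi(y-t)$ and its derivative in $y$ are
Lipschitz functions of $t\in I'$, uniformly in $y$. Consequently
\[
|1+\Hi\beta(y)|+|(\Hi\beta)'(y)|\lesssim n(1+c^2)^{-n}+2^n\sigma .
\]
Take $n$ comparable to a large multiple of $\log(1/\eta)$, and then $\sigma$
comparable to a small multiple of $\eta2^{-n}$. The left side is then at most
$\eta$, and both $2^n$ and $1/\sigma$ are bounded by a fixed power of $1/\eta$.
\end{proof}

The next proposition is the main step of the paper. Sums over $v$ run over the
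finitely many values of the step function $V$.

\begin{prop}
\label{prop:poly}
Let $k\ge1$ be an integer and let $\eps>0$. The following holds for all integers
$s\ge s_0(p,k,\eps)$. Let $P$ be a real polynomial of degree at most $k$, with
coefficients bounded by $2^s$, viewed as a function on $[0,1)$. Then there is a
step function $V$ on $\T^2$ such that $\overline V=0$, $|V|\le2^{\eps s}$, and
\begin{equation}
\label{eqn:poly}
\sum_v\big\|a(x)\,e^{-iP(x)-i\Hi_yV}\,\one_{\{V=v\}}\big\|_p
\le2^{\eps s}\|a\|_p,\qquad a\in\A.
\end{equation}
\end{prop}

\begin{proof}
Implicit constants depend only on $p$, $k$ and $\eps$.

\emph{Splitting the phase.} We expand $P$ in binary digits and reduce the
coefficients modulo $2\pi$, as is done for the bilinear phase of the discrete
Fourier transform in \cite{Coppersmith}. Let
$b_\nu(x):=\one_{[1/2,1)}(2^{\nu-1}x)$ be the $\nu$-th binary digit of $x$. By
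\eqref{eqn:stechkin} and \eqref{eqn:mult}, there is $B=B(p)\ge1$ such that
\[
\|b_\nu\|_\M\le B,\qquad\|1-b_\nu\|_\M\le B,\qquad\nu\ge1 .
\]
Put $x_s:=\sum_{\nu\le s}2^{-\nu}b_\nu(x)$. Then $\|x\|_\M+\|x_s\|_\M\lesssim1$.
Since $2^s(x-x_s)$ is the fractional part of $2^sx$, we also have
$\|x-x_s\|_\M\lesssim2^{-s}$. Factoring $x-x_s$ out of each $x^j-x_s^j$, we find
that
\[
\rho_0(x):=P(x)-P(x_s)\qquad\text{satisfies}\qquad\|\rho_0\|_\M\lesssim1 .
\]
As $b_\nu^2=b_\nu$, the function $P(x_s)$ is a real linear combination of the
products $\prod_{\nu\in\Gamma}b_\nu$, where $\Gamma\subset\{1,\dots,s\}$ has at
most $k$ elements. There are at most $(s+1)^k$ such products. They take integer
values, so we may reduce their coefficients to $[0,2\pi)$ without changing
$e^{-iP}$.

Fix an integer $K\ge k$ with $(2B)^{k/K}\le2^{\eps/2}$, and a power of two
$m\ge\max\{2,\binom Kk\}$. Neither depends on $s$. Divide $\{1,\dots,s\}$ into
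$K$ blocks of at most $s/K+1$ elements. Assign each $\Gamma$ to one family of
$k$ blocks whose union contains it, and collect the terms assigned to the same
family. Adding zero terms if necessary, we obtain step functions
$\rho_1,\dots,\rho_m$ with
\begin{equation}
\label{eqn:split}
P\equiv\rho_0+\rho_1+\dots+\rho_m\pmod{2\pi},\qquad
\|\rho_j\|_\M\lesssim s^k .
\end{equation}
For $j\ge1$, the function $\rho_j$ depends on at most $d:=k(s/K+1)$ digits.
Prescribing those digits gives a partition $\mathcal X_j$ of $\T$ into at most
$2^d$ sets, on each of which $\rho_j$ is constant, and
\begin{equation}
\label{eqn:cells}
\sum_{X\in\mathcal X_j}\|\one_X\|_\M\le(2B)^d\lesssim2^{\eps s/2}.
\end{equation}

\emph{The correction.} Take $\beta$ and $\sigma$ from Lemma \ref{lemma:beta},
with $\eta=s^{-k}$. For $1\le j\le m$ put
\[
I_j:=\Big[\frac{j-1}m,\frac jm\Big),\qquad
\beta_j(y):=\beta\Big(y-\frac{j-1}m\Big),\qquad \psi_j:=1+\Hi\beta_j,
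\]
and define
\[
V(x,y):=\sum_{j=1}^m\rho_j(x)\beta_j(y).
\]
Then $\overline V=0$ and $|V|\lesssim s^{k+kD}$, so $|V|\le2^{\eps s}$ for large
$s$. By \eqref{eqn:split},
\[
P(x)+\Hi_yV(x,y)\equiv\rho_0(x)+\rho_j(x)\psi_j(y)+\Theta_j(x,y)\pmod{2\pi},
\qquad y\in I_j,
\]
where
\[
\Theta_j:=\sum_{1\le l\le m,\ l\ne j}\rho_l\otimes(\psi_l\one_{I_j}).
\]
For $l\neq j$ we have $|\psi_l|+|\psi_l'|\le\eta$ on $I_j$. Hence
\eqref{eqn:stechkin}, \eqref{eqn:mult} and \eqref{eqn:split} give
$\|\Theta_j\|_\M\lesssim s^k\eta=1$.

\emph{The estimate.} Partition $\T^2$ into the sets $X\times Y$, where
$1\le j\le m$, $X\in\mathcal X_j$, and $Y\subset I_j$ is a dyadic interval of
length $\sigma$. On such a set $V=\rho_j\otimes\beta_j$ is constant. If $c$ is
the value of $\rho_j$ on $X$, then
\[
a\,e^{-iP-i\Hi_yV}\one_{X\times Y}
=e^{-i\Theta_j}\cdot\big[(e^{-i\rho_0}\one_Xa)\otimes(e^{-ic\psi_j}\one_Y)\big].
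\]
Since $\beta_j$ is constant on $Y$ and $|c|\lesssim s^k$, estimate
\eqref{eqn:derivative} and Lemma \ref{lemma:log} with $Z=\partial Y$ give
$\|e^{-ic\psi_j}\one_Y\|_p\lesssim s^{k+kD}$. It follows that
\[
\|a\,e^{-iP-i\Hi_yV}\one_{X\times Y}\|_p\lesssim s^{k+kD}\|\one_X\|_\M\|a\|_p .
\]
There are $1/\sigma\le s^{kD}$ intervals $Y$ in all. By \eqref{eqn:cells}, the
left side of \eqref{eqn:poly} is at most $Cs^{k+2kD}2^{\eps s/2}\|a\|_p$. This
proves \eqref{eqn:poly} for large $s$.
\end{proof}

The phases that we have to correct are conjugate functions of two-valued step
functions. They reduce to polynomials by Taylor's formula.

\begin{coro}
\label{coro:phase}
Let $0<\eps\le1$. The following holds for all $R\ge R_0(p,\eps)$. Let
$J=[0,\delta)$ be a dyadic interval with $1/R\le\delta\le1/2$, let
$0<\lambda\le R$, and put $\varphi:=\lambda\Hi\one_J$. Let $E$ be either $J$ or
$\T\setminus J$. Then there is a step function $V_E$ on $\T^2$, vanishing for
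$x\notin E$, such that $\overline{V_E}=0$, $|V_E|\le R^\eps$, and
\begin{equation}
\label{eqn:phase}
\sum_v\big\|\one_E(x)\,e^{-i\varphi(x)-i\Hi_yV_E}\,\one_{\{V_E=v\}}\big\|_p
\le R^\eps|E|^{1/p'} .
\end{equation}
\end{coro}

\begin{proof}
Implicit constants depend only on $p$ and $\eps$. Let $\kappa\le1/2$ be as in
Lemma \ref{lemma:log}, and let $\tau$ be the largest number of the form $2^{-n}$
not exceeding $R^{-2/\kappa}$. For large $R$ we have $\tau\le\delta/4$. Let
$E_0$ be the union of the two dyadic intervals of length $\tau$ at the ends of
$E$. By \eqref{eqn:derivative} and Lemma \ref{lemma:log},
\begin{equation}
\label{eqn:ends}
\|\one_{E_0}e^{-i\varphi}\|_p\lesssim R\tau^\kappa\le R^{-1}\le|E|^{1/p'}.
\end{equation}

Consider the maximal dyadic intervals $W\subset E$ with
$\tau\le|W|\le\dist(W,\partial E)$. They partition $E\setminus E_0$. By
maximality, each lies within distance $3|W|$ of $\partial E$. So there are
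boundedly many of each length, and $O(\log R)$ in all. Subdividing them, we
partition $E\setminus E_0$ into $O(R^{\eps/2}\log R)$ dyadic intervals $Q$ with
\[
|Q|\le R^{-\eps/2}\dist(Q,\partial E),\qquad\dist(Q,\partial E)\ge\tau .
\]
Let $k:=\lceil2/\eps\rceil$, and let $P_Q$ be the Taylor polynomial of $\varphi$
of degree $k$ at the centre of $Q$. By \eqref{eqn:derivative},
\[
\sup_Q|\varphi-P_Q|+|Q|\sup_Q|(\varphi-P_Q)'|
\lesssim R^{1-(k+1)\eps/2}\le1 .
\]
Put $a_Q:=\one_Qe^{-i(\varphi-P_Q)}$. Then $\|a_Q\|_\M\lesssim1$ by
\eqref{eqn:stechkin}. Since $|\hat\one_Q(n)|\le\min\{|Q|,1/|n|\}$, we get
\[
\|a_Q\|_p\le\|a_Q\|_\M\|\one_Q\|_p\lesssim|Q|^{1/p'}\le|E|^{1/p'} .
\]

On $Q$ we have $|\varphi^{(j)}|\lesssim R\tau^{-k}$ for $0\le j\le k$. Hence,
for large $R$, the coefficients of $P_Q$ are bounded by $2^s$, where
$s:=\lceil\Lambda\log_2R\rceil$ and $\Lambda:=2+2k/\kappa$. Apply Proposition
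\ref{prop:poly} to $P_Q$, with $\eps/(8\Lambda)$ in place of $\eps$, and call
the resulting function $V^Q$. Note that $2^{\eps s/(8\Lambda)}\le R^{\eps/4}$.
Define
\[
V_E(x,y):=\sum_Q\one_Q(x)V^Q(x,y).
\]
Then $\overline{V_E}=0$ and $|V_E|\le R^{\eps/4}$. We add \eqref{eqn:ends} to
the estimates \eqref{eqn:poly} with $a=a_Q$. This bounds the left side of
\eqref{eqn:phase} by $CR^{3\eps/4}(\log R)|E|^{1/p'}$, which is enough for large
$R$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

We shall prove a more general statement, which bounds the distance from an outer
function $O_u$ to the singular inner functions. It uses the following quantity.

\begin{defi}
A step function $u$, on $\T$ or on $\T^2$, is \emph{admissible} if it is not
identically zero and its values lie in $\{0\}\cup[1,\infty)$. For $\gamma>0$,
its \emph{energy} is
\[
\En_{p,\gamma}(u):=\sum_{t>0}t^\gamma\,\|\Phi_u\one_{\{u=t\}}\|_p ,
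\]
where $t$ runs over the positive values of $u$.
\end{defi}

The energy of an admissible function is finite and positive. It is nonincreasing
in $p$ and nondecreasing in $\gamma$. For the constant $u=L$ it equals
$L^\gamma$. Since $|\Phi_u|=1$ and $\|\cdot\|_2\le\|\cdot\|_p$, we have
\begin{equation}
\label{eqn:support}
|\{u>0\}|^{1/2}\le\En_{p,\gamma}(u).
\end{equation}
If $U$ is admissible on $\T^2$, then so is $U_N$, and Lemma
\ref{lemma:transfer} gives
\begin{equation}
\label{eqn:energylimit}
\lim_{N\to\infty}\En_{p,\gamma}(U_N)=\En_{p,\gamma}(U).
\end{equation}

\begin{theo}
\label{theo:completion}
Let $1<p\le2$ and $0<\gamma\le1/(2p')$. There is $C=C(p,\gamma)$ with the
following property. For every admissible $u$ on $\T$ and every $0<\theta<1$,
there is a singular inner function $S_\mu\in\bigcap_{r>1}\ell^r_A$ such that
\[
S_\mu(0)=O_u(0),\qquad\|S_\mu-O_u\|_p\le C\,\En_{p,\gamma}(u),
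\]
and $|S_\mu(z)-O_u(z)|\le\theta$ for $|z|\le1-\theta$.
\end{theo}

We first lower the energy of a constant without changing its mean.

\begin{prop}
\label{prop:step}
Let $1<p\le2$ and $0<\gamma\le1/(2p')$. For every $L\ge1$ there is an admissible
function $w_L$ on $\T$ such that
\[
\int_\T w_L=L,\qquad\En_{p,\gamma}(w_L)\le\tfrac14L^\gamma,\qquad
\|O_{w_L}\|_p\le CL^\gamma ,
\]
where $C$ depends only on $p$ and $\gamma$.
\end{prop}

\begin{proof}
It is enough to find an admissible $U$ on $\T^2$, of mean $L$, such that
\begin{equation}
\label{eqn:goal}
\En_{p,\gamma}(U)\le\tfrac18L^\gamma,\qquad
\|\Phi_U\one_{\{U=0\}}\|_p\le C(p,\gamma).
\end{equation}
Indeed, we can then take $w_L=U_N$ with $N$ large, by \eqref{eqn:mean},
\eqref{eqn:energylimit}, Lemma \ref{lemma:transfer} and the inequality
\[
\|O_w\|_p\le\|\Phi_w\one_{\{w=0\}}\|_p+\En_{p,\gamma}(w).
\]
We use Corollary \ref{coro:phase} and its notation, with $\eps:=\gamma/8$.

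Suppose first that $L$ is large. Choose $J=[0,\delta)$ dyadic with
$1/(2L)<\delta\le1/L$, and put
\[
R:=2L^2,\qquad\lambda:=\frac{L-\sqrt L}{\delta}\le R,\qquad
U:=\sqrt L+\lambda\one_J(x)+V_J+V_{\T\setminus J}.
\]
Then $U$ has mean $L$ and $\Hi\overline U=\varphi$. We have
$R^\eps\le2L^{\gamma/4}\le\sqrt L/2$. Hence $1\le U\le2\sqrt L$ for $x\notin J$,
and $1\le U\le2R$ for $x\in J$. Over each of the two arcs $E$, the level sets of
$U$ are those of $V_E$. Therefore \eqref{eqn:phase} gives
\[
\En_{p,\gamma}(U)\le R^\eps\big((2\sqrt L)^\gamma+(2R)^\gamma\delta^{1/p'}\big)
\lesssim L^{\gamma/4}\big(L^{\gamma/2}+L^{2\gamma-1/p'}\big)
\lesssim L^{3\gamma/4}.
\]
The set $\{U=0\}$ is empty. Thus \eqref{eqn:goal} holds for all $L\ge L_0$,
where $L_0=L_0(p,\gamma)>1$.

Now let $1\le L<L_0$. Take a short dyadic interval $J=[0,\delta)$, and put
\[
R:=\frac{L_0}\delta,\qquad\lambda:=\frac L\delta,\qquad
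U:=\lambda\one_J(x)+V_J .
\]
Again $U$ has mean $L$ and $\Hi\overline U=\varphi$. It vanishes for $x\notin
J$. Since $R/L_0\le\lambda\le R$, we have $1\le U\le2R$ for $x\in J$, provided
$\delta$ is small. By \eqref{eqn:phase},
\[
\En_{p,\gamma}(U)\le(2R)^\gamma R^\eps\delta^{1/p'}
=2^\gamma L_0^{\gamma+\eps}\delta^{1/p'-\gamma-\eps}.
\]
The exponent of $\delta$ is positive. So we can fix $\delta$, depending only on
$p$ and $\gamma$, for which the right side is at most $1/8$. Finally,
\eqref{eqn:derivative} and Lemma \ref{lemma:log} give
\[
\|\Phi_U\one_{\{U=0\}}\|_p=\|\one_{\T\setminus J}e^{-i\varphi}\|_p\le C_pR,
\]
and $R$ now depends only on $p$ and $\gamma$. This proves \eqref{eqn:goal}.
\end{proof}

Next we apply this on all the level sets of a step function at once.

\begin{coro}
\label{coro:iterate}
Let $1<p\le2$ and $0<\gamma\le1/(2p')$. There is $C(p,\gamma)\ge1$ with the
following property. For every admissible $u$ on $\T$ there is an admissible $U$
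on $\T^2$, with $\overline U=u$, such that for each $r\in[p,2]$ and all
sufficiently large $N$,
\[
\En_{r,\gamma}(U_N)\le\tfrac12\En_{r,\gamma}(u),\qquad
\|O_{U_N}-O_u\|_r\le C(p,\gamma)\,\En_{r,\gamma}(u).
\]
\end{coro}

\begin{proof}
Put $w_0:=0$ and $U(x,y):=w_{u(x)}(y)$. Then $\overline U=u$. With
$g_L:=\Phi_u\one_{\{u=L\}}$, we have for $t>0$
\[
\Phi_U\one_{\{U=t\}}=\sum_{L>0}g_L\otimes\big(\Phi_{w_L}\one_{\{w_L=t\}}\big).
\]
As $r\ge p$, it follows that
\[
\En_{r,\gamma}(U)\le\sum_{L>0}\|g_L\|_r\,\En_{p,\gamma}(w_L)
\le\tfrac14\En_{r,\gamma}(u).
\]
Similarly,
\[
e^{-U}\Phi_U-O_u\otimes1=\sum_{L>0}g_L\otimes\big(O_{w_L}-e^{-L}\big).
\]
The constant term of $O_{w_L}$ is $e^{-L}$, so
$\|O_{w_L}-e^{-L}\|_r\le\|O_{w_L}\|_p\le CL^\gamma$. Hence
$\|e^{-U}\Phi_U-O_u\otimes1\|_r\le C\En_{r,\gamma}(u)$. Since
$\En_{r,\gamma}(u)>0$, both conclusions follow from \eqref{eqn:energylimit} and
Lemma \ref{lemma:transfer}.
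\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:completion}]
Choose exponents $p=p_1>p_2>\cdots$ tending to $1$, and positive numbers
$\gamma=\gamma_1\ge\gamma_2\ge\cdots$ with $\gamma_k\le1/(2p_k')$. Let $C_k$ be
the constant of Corollary \ref{coro:iterate} for $(p_k,\gamma_k)$, and put
$\En_0:=\En_{p,\gamma}(u)$.

We construct admissible functions $u_0=u,u_1,u_2,\dots$. Given $u_j$, we take a
function $U^{(j)}$ from Corollary \ref{coro:iterate} and set
\begin{equation}
\label{eqn:recursion}
u_{j+1}(x):=U^{(j)}(x,N_jx),
\end{equation}
where $N_0<N_1<\cdots$ are large powers of two. The steps are grouped in
consecutive stages. During stage $k$ we use the parameters $(p_k,\gamma_k)$. We
take $N_j$ so large that the conclusions of the corollary hold for $r=p_k$ and,
if $k\ge2$, also for $r=p_{k-1}$. Each step of this stage at least halves
$\En_{p_k,\gamma_k}$. So we can end the stage, after a finite and positive
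number of steps, at a function $u_j$ with
\begin{equation}
\label{eqn:stop}
\En_{p_k,\gamma_k}(u_j)\le\frac{2^{-k}\En_0}{C_{k+1}} .
\end{equation}

Summing a geometric series over the first stage, we get
\[
\sum_{\text{stage }1}\|O_{u_{j+1}}-O_{u_j}\|_p\le2C_1\En_0 .
\]
At the start of stage $k+1$, the energy $\En_{p_k,\gamma_{k+1}}$ is at most the
right side of \eqref{eqn:stop}, because $\gamma_{k+1}\le\gamma_k$. It is at
least halved at each step of that stage. Therefore
\[
\sum_{\text{stage }k+1}\|O_{u_{j+1}}-O_{u_j}\|_{p_k}\le2^{1-k}\En_0,
\qquad k\ge1 .
\]
Each $O_{u_j}$ belongs to $\A$, and $p_k\to1$. Hence $(O_{u_j})_j$ converges in
$\ell^r_A$ for every $r>1$. Its limit $S$ satisfies
$\|S-O_u\|_p\le(2C_1+2)\En_0$.

We now identify $S$. By \eqref{eqn:mean},
\begin{equation}
\label{eqn:martingale}
\int_Iu_l=\int_Iu_j\qquad\text{for $l\ge j$ and all dyadic $I$ with }
|I|\ge1/N_j .
\end{equation}
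Thus the measures $u_j\,dx$ converge weak$^*$ to a positive measure $\mu$ of
mass $\int_\T u$. Consequently $S=S_\mu$ and $S(0)=O_u(0)$. Since
$U^{(j)}\ge0$ and $\overline{U^{(j)}}=u_j$, the sets $\{u_j>0\}$ decrease. Their
measures tend to zero, by \eqref{eqn:support} and \eqref{eqn:stop}. Outside
$\{u_j>0\}$ we have $|O_{u_j}|=1$, and $O_{u_j}\to S$ in $L^2$. So $S$ is inner,
which means that $\mu$ is singular.

Finally, let $|z|\le1-\theta$. The kernel in \eqref{eqn:Smu} is then Lipschitz
in $x$, with a constant depending only on $\theta$, and $e^{-\zeta}$ is
$1$-Lipschitz on the right half-plane. By \eqref{eqn:martingale} with $j=0$,
\[
|O_{u_l}(z)-O_u(z)|\le\frac{C_\theta}{N_0}\int_\T u,\qquad l\ge0 .
\]
This is at most $\theta$ if $N_0$ was chosen large enough.
\end{proof}

To deduce Theorem \ref{theo:main}, we may decrease $p$ and $\gamma$ so that
$p\le2$ and $\gamma\le1/(2p')$. Theorem \ref{theo:completion}, applied to the
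constant $u=L$, gives a singular inner function
$S_\mu\in\bigcap_{r>1}\ell^r_A$ with $S_\mu(0)=e^{-L}$ and
$\|S_\mu\|_p\le1+CL^\gamma$. It is nonconstant because $|S_\mu(0)|<1$. Theorem
\ref{theo:main} is proved.

\begin{rem}
\label{rem:support}
The measure $\mu$ is supported on the closure of each set $\{u_j>0\}$, which is
a finite union of arcs. Its support is therefore a closed set of Lebesgue
measure zero. On the other hand, if $S_\mu\in\ell^{4/3}_A$, then the support has
no isolated points. Indeed, suppose that $0$ is isolated and has mass $L$. Then
$S_{L\delta_0}=gS_\mu+h$ on $\T$ for some smooth functions $g$ and $h$. This
would put $S_{L\delta_0}$ in $\ell^{4/3}_A$, contrary to \eqref{eqn:atomic}.
\end{rem}

\section{Approximation of Zero-Free Functions}
\label{sec:approx}

By Hurwitz's theorem, a nonzero locally uniform limit of functions $S_\mu$ has
no zeros. It is also bounded by one and positive at the origin. Theorem
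\ref{theo:dense} says that membership in $\bigcap_{p>1}\ell^p_A$ puts no further
restriction on the limit.

\begin{proof}[Proof of Theorem \ref{theo:dense}]
The Herglotz representation gives $f=S_\nu$ for a finite positive measure $\nu$,
not necessarily singular. For the first assertion we may assume $\nu\ne0$, since
$f$ is the limit of $cf$ as $c\uparrow1$.

Fix $n$. In each dyadic interval $I$ of length $2^{-n}$ with $\nu(I)>0$, choose
a dyadic interval $I'$ with $|I'|\le\nu(I)$. The function
\[
v_n:=\sum_I\frac{\nu(I)}{|I'|}\one_{I'}
\]
is admissible, and $v_n\,dx\to\nu$ weak$^*$. Hence $O_{v_n}\to f$ locally
uniformly. Apply Theorem \ref{theo:completion} to $v_n$, with $\theta=2^{-n}$.
We get singular inner functions $S_{\mu_n}\in\bigcap_{p>1}\ell^p_A$ that
converge to $f$ locally uniformly. They are nonconstant, since
$S_{\mu_n}(0)=O_{v_n}(0)<1$.

These functions have norm one in $H^2$, so they converge weakly to $f$. If $f$
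is inner, it also has norm one, and the convergence holds in norm.
\end{proof}

\section{Moduli of Continuity}
\label{sec:moduli}

A measure with $\mu(I)\le C|I|$ for all arcs $I$ is absolutely continuous.
Theorem \ref{theo:modulus} allows $C$ to be replaced by any function of $|I|$
that tends to infinity as $|I|\to0$. The reason is that the frequencies $N_j$ in
our construction are only subject to lower bounds.

\begin{proof}[Proof of Theorem \ref{theo:modulus}]
We run the construction in the proof of Theorem \ref{theo:completion}, starting
from $u=1$. In \eqref{eqn:recursion}, the function $U^{(j)}$ is fixed before
$N_j$ is chosen. Put $M_j:=\max U^{(j)}$, so that $u_{j+1}\le M_j$. We require
in addition that $N_j\ge4$ and
\[
h(t)\ge3M_jt\qquad\text{for }0<t\le1/N_j .
\]
Let $I$ be an arc with $0<|I|\le1/N_0$, and choose $j$ such that
$1/N_{j+1}<|I|\le1/N_j$. Let $I^*$ be the union of the dyadic intervals of
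length $1/N_{j+1}$ whose closures meet the closure of $I$. Then $|I^*|\le3|I|$,
and $I$ lies in the interior of $I^*$. By weak$^*$ convergence and
\eqref{eqn:martingale},
\[
\mu(I)\le\liminf_{l\to\infty}\int_{I^*}u_l=\int_{I^*}u_{j+1}
\le3M_j|I|\le h(|I|).
\]
The assertion about the support was proved in Remark \ref{rem:support}.
\end{proof}

\end{document}
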